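\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}

\title{Sum Rule for the $A_k$ Generalized Loop Model on a Cylinder:\\
Stable Ideals, Two Local Conditions and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sum rule of Shigechi and Uchiyama for the $A_k$
generalized $O(1)$ loop model on a cylinder: at the Razumov--Stroganov point,
the weighted sum of the entries of the minimal solution of the $q$-KZ equation
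is a nonzero multiple of a product of $k$ Schur functions. The weighted sum
inherits two local conditions from the highest entry, one on $k$ variables and
one on $k+1$ variables. These conditions fix its leading monomial, and hence
the sum itself. No rhombus tilings, cylindric relations or recursion in the
size of the system are needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Razumov and Stroganov~\cite{RS} and Batchelor, de Gier and Nienhuis~\cite{BGN}
noticed that the ground states of the $XXZ$ chain at anisotropy $-1/2$ and of
the $O(1)$ loop model are governed by the numbers of alternating sign matrices.
Di Francesco and Zinn-Justin proved the resulting sum rule by introducing
spectral parameters~\cite{DZ1}, and Pasquier recast the ground state as a
polynomial representation of the affine Hecke algebra~\cite{Pas}. For the
higher-rank model on restricted paths, the sum of the entries is a single Schur
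function~\cite{DZ2}. For link patterns on a punctured disc it is a product of
two Schur functions~\cite{DZZ}; see also~\cite{KP}. The related polynomial
solutions of the quantum Knizhnik--Zamolodchikov ($q$-KZ) equation were
constructed by Kasatani and Takeyama~\cite{KT}.

Shigechi and Uchiyama~\cite{SU} combined these two extensions in the $A_k$
generalized model on a cylinder with $N=nk$ sites. Their main result concerns
the minimal solution $\Psi$ of the $q$-KZ equation at the Razumov--Stroganov
(RS) point $q=-\exp(\pi i/(k+1))$. It says that the weighted sum of the entries
of $\Psi$ is proportional to
\begin{equation}\label{S}
S=\prod_{l=0}^{k-1}s_{Y^n_{k,l}}(z_1,\ldots,z_N),\qquad
Y^n_{k,l}=\bigl(n^l,(n-1)^k,(n-2)^k,\ldots,1^k\bigr),
\end{equation}
where exponents denote repeated rows. They establish the cylindric relations in
the spin representation, study the action of the algebra on states by rhombus
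tilings, and then compare a recursion in $n$ for the entries with one for the
Schur functions. The last step needs a further argument, because for $k=3$ the
recursion and the degrees already leave a free parameter (see the remark in
Section~\ref{sec-schur}). We know of no other proof for general $k$.

In this paper we work with one entry only, the deformed Vandermonde product
attached to the highest state. The weighted sum is obtained from it by Hecke
operators. These operators preserve conditions that are imposed on all subsets
of variables of a given size. From subsets of size $k+1$ we get that the
leading exponent $\lambda$ of the sum satisfies $\lambda_j-\lambda_{j+k}\ge k$.
From subsets of size $k$ we get control of its last $k$ parts. A count of the
total degree then forces $\lambda=(N-1,\ldots,1,0)$, and the sum rule follows.

Several ingredients have earlier sources. The link between wheel conditions and
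inequalities on $\lambda_j-\lambda_{j+k}$ is due to Feigin, Jimbo, Miwa and
Mukhin~\cite{FJMM}, and its non-symmetric version to Kasatani~\cite{Kas}. Our
condition on $k+1$ variables is a counterpart, with multiplicities, of the
wheel conditions in~\cite{KP,KT}. Proposition~\ref{prop-k} is a form of the
evaluation $P_\lambda(x;1,t)=e_{\lambda'}(x)$ of Macdonald
polynomials~\cite[Ch.~VI]{Mac}. The vanishing of the Schur functions on a wheel
appears in~\cite{DZ2,SU}, and for general staircases in~\cite{BCS}. We prove
what we use of all these. Apart from elementary facts on Hecke algebras and
symmetric polynomials, we quote only two standard properties of the Cherednik
operators, stated as (C1) and (C2) below.

Section~\ref{sec-hecke} introduces the polynomial representation and its stable
ideals. The two local conditions are derived in Section~\ref{sec-local}. In
Section~\ref{sec-model} we recall the model and prove the sum rule, using the
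characterization of $S$ given in Section~\ref{sec-schur}.
Section~\ref{sec-conclusion} contains closing comments.

\section{Affine Hecke Algebra}\label{sec-hecke}
We fix notation in Section~\ref{sub-poly}, and show in Section~\ref{sub-ideal}
how a condition on few variables passes to many variables. Throughout, $k\ge2$,
$n\ge1$, $N=nk$, and
\[
q=-\exp\bigl(\pi i/(k+1)\bigr),\qquad \tau=-(q+q^{-1}),\qquad t=q^2 .
\]
Thus $t$ is a primitive $(k+1)$-th root of unity. We write $E_r$ for the
elementary symmetric polynomials.

\subsection{Polynomial representation}\label{sub-poly}
On $\C[x_1,\ldots,x_m]$, with $x_{m+1}=x_1$, let $\tau_i$ exchange $x_i$ and
$x_{i+1}$, and put
\[
\partial_i=\frac{1}{x_i-x_{i+1}}(1-\tau_i),\qquad
T_i=t-(tx_i-x_{i+1})\partial_i,\qquad
\rho f=f(x_m,x_1,\ldots,x_{m-1}).
\]
These $T_i$ and $\rho$ preserve the degree and commute with multiplication by
symmetric polynomials. We have $\rho^m=1$ and $T_m=\rho T_1\rho^{-1}$, and
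$T_if=tf$ holds exactly when $\tau_if=f$.

The operators $T_1,\ldots,T_{m-1}$ satisfy the braid relations and
$(T_i-t)(T_i+1)=0$. Hence the symmetrizer $U=\sum_{w\in\mathfrak S_m}T_w$
satisfies $T_iU=UT_i=tU$. On a vector where every $T_i$ acts by $t$, it acts by
$[m]!=\prod_{j=1}^m(1+t+\cdots+t^{j-1})$. Note that $[k]!\neq0$.

Let $\Delta_m=\prod_{1\le i<j\le m}(tx_i-x_j)$. Since
$(tx_i-x_{i+1})\tau_i\Delta_m=(tx_{i+1}-x_i)\Delta_m$ for $i<m$, every rational
function $g$ satisfies
\begin{equation}\label{conj}
(T_i+1)(\Delta_m g)=\Delta_m\,(x_i-tx_{i+1})\,\partial_i g,\qquad 1\le i<m .
\end{equation}

\begin{definition}
A space of polynomials in $m$ variables is stable if it is preserved by
$T_1,\ldots,T_{m-1}$ and $\rho$, and therefore also by $T_m$. The smallest
stable space containing $\Delta_m$ is denoted by $\M_m$.
\end{definition}
All elements of $\M_m$ are homogeneous of degree $\binom m2$.

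\subsection{Stable ideals}\label{sub-ideal}
Let $J\subset\C[x_1,\ldots,x_m]$ be an ideal. For
$I=\{i_1<\cdots<i_m\}\subset\{1,\ldots,N\}$, let $J_I$ be the ideal of
$\C[z_1,\ldots,z_N]$ generated by the $f(z_{i_1},\ldots,z_{i_m})$ with
$f\in J$. Thus $J_I=J\otimes\C[z_j:j\notin I]$.

\begin{lemma}\label{lem-local}
If $J$ is stable and contains $\Delta_m$, then $\M_N\subset J_I$ for every $I$.
\end{lemma}
\begin{proof}
Since $\Delta_m(z_{i_1},\ldots,z_{i_m})$ divides $\Delta_N$, the ideal
$K=\bigcap_IJ_I$ contains $\Delta_N$. We show that $K$ is stable. The rotation
permutes the $J_I$, because $J$ is invariant under rotation.

Take $F\in K$, $i<N$ and a subset $I$. If $I$ contains both or neither of $i$
and $i+1$, then $T_i$ acts on one tensor factor of $J_I$ and preserves it.
Otherwise $\tau_iF\in\tau_iJ_{\tau_i(I)}=J_I$, and so
$(z_i-z_{i+1})T_iF\in J_I$. Up to sign, $z_i-z_{i+1}$ is monic in a variable
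outside $I$. It is therefore not a zero divisor modulo $J_I$, and
$T_iF\in J_I$.
\end{proof}

\section{Two Local Conditions}\label{sec-local}
We prepare two applications of Lemma~\ref{lem-local}, with $m=k$ in
Section~\ref{sub-k} and with $m=k+1$ in Section~\ref{sub-wheel}. They are
combined in Section~\ref{sub-both}.

\subsection{$k$ variables}\label{sub-k}
In this subsection we deform the parameters. Regard $s$ and $t$ as
indeterminates, put $\rho_sf=f(sx_k,x_1,\ldots,x_{k-1})$, and let
\[
C=\sum_{i=1}^k t^{i-1}\,T_i\cdots T_{k-1}\,\rho_s\,T_1^{-1}\cdots T_{i-1}^{-1}
\]
be the sum of the Cherednik operators. For a partition $\lambda$, put
$\epsilon_\lambda(s)=\sum_{i=1}^k s^{\lambda_i}t^{k-i}$. We say that $f$ is
\emph{dominated} by $\lambda$ if every exponent vector of $f$, once sorted, is
at most $\lambda$ in the dominance order. The following facts are Bernstein's
theorem on the centre~\cite[(2.19)]{KN} and the triangularity of the Cherednik
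operators~\cite[Section~2]{BF}.
\begin{itemize}
\item[(C1)] $C$ commutes with $T_1,\ldots,T_{k-1}$ and $\rho_s$.
\item[(C2)] If $f$ is dominated by $\lambda$, so is $Cf$, and the coefficient
of $x^\lambda$ in $Cf$ is $\epsilon_\lambda(s)$ times that in $f$.
\end{itemize}

\begin{proposition}\label{prop-k}
Every symmetric polynomial in $\M_k$ is a scalar multiple of
$E_1E_2\cdots E_{k-1}$.
\end{proposition}
\begin{proof}
By (C1), $CE_r$ is symmetric, so (C2) gives
$CE_r=\epsilon_{(1^r)}(s)E_r$. By (C1) and \eqref{conj}, the ratio
$C\Delta_k/\Delta_k$ is a symmetric rational function of degree zero. Its
denominator divides the coprime polynomials $\Delta_k(x_1,\ldots,x_k)$ and
$\Delta_k(x_k,\ldots,x_1)$, so the ratio is a constant. Now $\Delta_k$ is
dominated by $\delta=(k-1,\ldots,1,0)$ and contains $x^\delta$. Hence
$C\Delta_k=\epsilon_\delta(s)\Delta_k$.

Let $F=h(T_1,\ldots,T_{k-1},\rho)\Delta_k\in\M_k$ be symmetric, where $h$ is a
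non-commutative polynomial over $\C$. With $s$ and $t$ indeterminate, put
$F_s=U\,h(T_1,\ldots,T_{k-1},\rho_s)\Delta_k$. This is a polynomial in $s$, $t$
and $x$, symmetric in $x$, and (C1) gives $CF_s=\epsilon_\delta(s)F_s$.

On a symmetric polynomial $f$ we have
$Cf=\sum_iT_i\cdots T_{k-1}f(x_1,\ldots,x_{k-1},sx_k)$. At $s=1$ this operator
is the scalar $\sum_it^{k-i}=\epsilon_\lambda(1)$, and its derivative in $s$ is
\[
\theta=\sum_{i=1}^kT_i\cdots T_{k-1}\,x_k\frac{\partial}{\partial x_k}.
\]
Differentiating the eigenvalue equations at $s=1$, we obtain
\[
\theta E_r=\epsilon'_{(1^r)}(1)E_r,\qquad
\theta F_1=\epsilon'_\delta(1)F_1,\qquad\text{where }\
\epsilon'_\lambda(1)=\sum_i\lambda_it^{k-i}.
\]
The $T_i$ commute with multiplication by symmetric polynomials, so $\theta$
obeys the Leibniz rule on them. It therefore multiplies
$E_1^{\lambda_1-\lambda_2}\cdots E_{k-1}^{\lambda_{k-1}-\lambda_k}E_k^{\lambda_k}$
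by $\epsilon'_\lambda(1)$. These eigenvalues are distinct polynomials in $t$,
so $F_1\in\C[t]\,E_1\cdots E_{k-1}$. At $t=q^2$ we have $F_1=UF=[k]!\,F$, and
$[k]!\ne0$.
\end{proof}

\subsection{$k+1$ variables}\label{sub-wheel}
From now on $t=q^2$ again. A \emph{wheel} is a point of $\C^{k+1}$ whose
coordinates are $c,tc,\ldots,t^kc$ in some order, with $c\neq0$. At a wheel,
$E_1=\cdots=E_k=0$, while $E_{k+1}=(-1)^kc^{k+1}$ can be any nonzero number.
Let $\mathfrak p$ be the ideal $(E_1,\ldots,E_k)$ of the ring
$\C[E_1,\ldots,E_{k+1}]$. It consists of the symmetric polynomials that vanish
at all wheels.

\begin{proposition}\label{prop-wheel}
There is a stable ideal $B\subset\C[x_1,\ldots,x_{k+1}]$ which contains
$\Delta_{k+1}$ and whose symmetric elements lie in $\mathfrak p^k$.
\end{proposition}
\begin{proof}
Write $\Delta=\Delta_{k+1}$. Let $\ord_a$ be the order of vanishing at a point
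$a$, extended to fractions by $\ord_a(f/g)=\ord_af-\ord_ag$. The rational
functions with $\ord_a\ge0$ at every wheel $a$ form a ring $R$. This ring is
invariant under permutations, and contains the polynomials and all
$1/(x_i-x_j)$. It also contains
\[
\frac{\rho\Delta}{\Delta}=\prod_{j=1}^k\frac{tx_{k+1}-x_j}{tx_j-x_{k+1}},
\]
because at a wheel exactly one factor of the numerator and one factor of the
denominator vanish. Together with \eqref{conj}, this shows that the ideal
$B=\C[x]\cap\Delta R$ is stable.

At $a=(c,tc,\ldots,t^kc)$ we have $\ord_a\Delta=k$, so every $f\in B$ has
$\ord_af\ge k$. The coordinates of $a$ are distinct, so $E_1,\ldots,E_{k+1}$
are local coordinates at $a$. A symmetric $f\in B$, viewed as a polynomial in
the $E_r$, thus vanishes to order at least $k$ along the axis
$E_1=\cdots=E_k=0$. This means that $f\in\mathfrak p^k$.
\end{proof}

\subsection{$N$ variables}\label{sub-both}
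Let $F(z_1,\ldots,z_N)$ be homogeneous and symmetric. By an
\emph{$m$-coefficient} of $F$ we mean the coefficient of a monomial in $N-m$ of
the variables. It is a homogeneous symmetric polynomial in the other $m$
variables.

\begin{corollary}\label{cor-local}
Every symmetric $F\in\M_N$ satisfies the following conditions.
\begin{itemize}
\item[\rm(L1)] Each $k$-coefficient of $F$ has degree greater than $\binom k2$
or is a scalar multiple of $E_1\cdots E_{k-1}$.
\item[\rm(L2)] Each $(k+1)$-coefficient of $F$ lies in $\mathfrak p^k$. (This
condition is empty if $n=1$.)
\end{itemize}
\end{corollary}
\begin{proof}
The span of $\M_k$ and all monomials of degree greater than $\binom k2$ in $k$
variables is a stable ideal containing $\Delta_k$. Lemma~\ref{lem-local} and
Proposition~\ref{prop-k} give (L1). Lemma~\ref{lem-local} and
Proposition~\ref{prop-wheel} give (L2).
\end{proof}

\section{$A_k$ Generalized Model on a Cylinder}\label{sec-model}
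Section~\ref{sub-states} isolates the two properties of the state space that we
need. The sum rule is stated and proved in Section~\ref{sub-sum}.

\subsection{States}\label{sub-states}
The state space $\V$ of~\cite{SU} has a basis $|\pi\rangle$ labelled by
unrestricted paths. It carries affine Hecke generators $e_1,\ldots,e_N$ with
$e_i^2=\tau e_i$. We use the generators $g_i=-1-qe_i$, which satisfy the same
relations as the $T_i$. The equation $e_ix=\tau x$ is equivalent to $g_ix=tx$.

Divide the sites into $n$ consecutive blocks of length $k$. Let $P$ be the
product over the blocks of the symmetrizers $\sum_{w\in\mathfrak S_k}g_w/[k]!$.
It is a projector onto the vectors $x$ with $g_ix=tx$ for all $i$ not divisible
by $k$, and it is the normalized form of $Y_{q\text{-sym}}$ in~\cite{SU}. Let
$\omega=|\pi^\Omega\rangle$ be the lowest state, so that $P\omega=\omega$. We
use only the following.
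\begin{itemize}
\item[(V1)] The vector $\omega$ generates $\V$ under $e_1,\ldots,e_N$.
\item[(V2)] $P\V=\C\,\omega$.
\end{itemize}

Property (V1) is part of the definition of the model: each state is a product
of factors $e_i-\mu$, with scalars $\mu$, applied to $\omega$. For (V2), recall
that for generic $q$ the states are vectors in $(\C^k)^{\otimes N}$. There
$e_i$, for $i<N$, acts on two adjacent factors by
\[
|aa\rangle\mapsto0,\qquad
|ab\rangle\mapsto|ba\rangle-q^{\,\mathrm{sign}(b-a)}|ab\rangle\quad(a\neq b).
\]
If $e_ix=\tau x$, the components of $x$ with equal letters at $i,i+1$ vanish,
and exchanging two distinct letters there multiplies a component by a fixed
nonzero factor. So a vector in the image of $P$ is determined by its component
on $|12\cdots k\rangle^{\otimes n}$, and $P$ has rank one. The rank of a
projector is its trace. It is therefore unchanged when the matrices of the
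model are specialized to the RS point, where $[k]!\neq0$.

\subsection{$q$-KZ equation and the sum rule}\label{sub-sum}
For a polynomial vector $\Psi=\sum_\pi\Psi_\pi(z_1,\ldots,z_N)|\pi\rangle$, the
$q$-KZ equation at the RS point reads
$(qz_i-q^{-1}z_{i+1})\partial_i\Psi=(e_i-\tau)\Psi$, with
$z_{N+1}=z_1$~\cite[Section~4.2.3]{SU}. In our notation it is
\begin{equation}\label{qkz}
T_i\Psi=g_i\Psi,\qquad 1\le i\le N .
\end{equation}
The minimal solution is the one whose entry at the highest state $\pi^0$ is
\begin{equation}\label{top}
\Psi_{\pi^0}=\prod_{1\le i<j\le N}(qz_i-q^{-1}z_j)=q^{-\binom N2}\Delta_N .
\end{equation}
The weights form a nonzero covector $v$ with $ve_i=\tau v$ for all $i$. As
in~\cite{SU}, we take $\Psi$ and $v$ as given. The theorem holds for any such
pair, in any representation with the properties (V1) and (V2).

\begin{theorem}[Sum rule]\label{thm}
Let $\Psi$ be a polynomial solution of \eqref{qkz} satisfying \eqref{top}. Then
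there is a constant $c\neq0$ such that
\[
W:=v\cdot\Psi=c\,\prod_{l=0}^{k-1}s_{Y^n_{k,l}}(z_1,\ldots,z_N).
\]
\end{theorem}
\begin{proof}
\emph{The formula.} Since $vg_i=tv$, equation \eqref{qkz} gives $T_iW=tW$, so
$W$ is symmetric. By (V1) we have $v\cdot\omega\ne0$, and we normalize
$v\cdot\omega=1$. From $vP=v$ and (V2) we get
\begin{equation}\label{PW}
P\Psi=W\omega .
\end{equation}
By (V1) there is a polynomial $h$ in the $g_i$ with $h\omega=|\pi^0\rangle$.
Then $W=(hP\Psi)_{\pi^0}$. Equation \eqref{qkz} gives
$g_{i_1}\cdots g_{i_r}\Psi=T_{i_r}\cdots T_{i_1}\Psi$, so $W$ is a linear
combination of polynomials $T_{i_r}\cdots T_{i_1}\Psi_{\pi^0}$. Hence
$W\in\M_N$. By Corollary~\ref{cor-local}, $W$ satisfies (L1) and (L2), and
Proposition~\ref{prop-unique} below gives $W=cS$.

\medskip\noindent
\emph{The constant is not zero.} Suppose that $W=0$. Write \eqref{qkz} as
\begin{equation}\label{exch}
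(tz_i-z_{i+1})(\tau_i\Psi-\Psi)=(z_i-z_{i+1})(g_i-t)\Psi .
\end{equation}
Consider the point
$a=(1,t,\ldots,t^{k-1},\,2,2t,\ldots,2t^{k-1},\,\ldots,\,n,nt,\ldots,nt^{k-1})$,
whose coordinates are distinct. By \eqref{exch}, $g_i\Psi(a)=t\Psi(a)$ for all
$i$ not divisible by $k$. Thus $\Psi(a)=P\Psi(a)=0$ by \eqref{PW}.

Place the coordinates on a circle. Call the exchange of a coordinate $x$ with
its right neighbour $y$ \emph{allowed} if $y\ne tx$. By \eqref{exch}, an
allowed exchange takes a zero of $\Psi$ to a zero of $\Psi$.

Any set $X$ of coordinates of $a$, placed on a circle, can be brought into any
cyclic order by allowed exchanges. We see this by induction on $|X|$. Since $t$
has order $k+1$, there is an $x\in X$ with $tx\notin X$, and this $x$ can
always move to the right. Reorder $X\setminus\{x\}$ by induction, moving $x$
one step whenever it is in the way, and then move $x$ into the desired gap.

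For the full set of coordinates, moving such an $x$ by $N-1$ steps rotates the
whole arrangement by one site. So $\Psi$ vanishes at every permutation of $a$.
But $\Delta_N(a_N,\ldots,a_1)\ne0$, which contradicts \eqref{top}.
\end{proof}

\noindent
{\bf Example:} For $n=1$ the sum is $c\,E_1\cdots E_{k-1}$. For $k=2$ it is the
product of two Schur functions found in~\cite{DZZ}.

\section{Characterization of the Product of Schur Functions}\label{sec-schur}
The $j$-th row of $Y^n_{k,l}$ has length $\lfloor(N-j+l)/k\rfloor$ for
$1\le j\le N$. Leading monomials are taken in the lexicographic order, and
$\delta_N=(N-1,\ldots,1,0)$.

\begin{proposition}\label{prop-S}
The product $S$ in \eqref{S} has leading monomial $z^{\delta_N}$ and satisfies
{\rm(L1)} and {\rm(L2)}.
\end{proposition}
\begin{proof}
The first claim follows from $\sum_{l=0}^{k-1}\lfloor(N-j+l)/k\rfloor=N-j$. Now
fix $l$ and write $Y=Y^n_{k,l}$.

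Split the variables into $k$ variables $x$ and $N-k$ variables $y$. In the
expansion $s_Y=\sum_\mu s_\mu(x)s_{Y/\mu}(y)$, a term vanishes unless every
column of $Y/\mu$ has at most $N-k$ boxes. The first column of $Y$ has $N-k+l$
boxes, so only $\mu\supset(1^l)$ contribute. Thus $s_Y$ equals
$E_l(x)s_{Y/(1^l)}(y)$ plus terms of higher degree in $x$. The product over $l$
gives (L1).

For (L2), let $n\ge2$. We have $s_Y=\det(z_i^{m_j})/\prod_{i<j}(z_i-z_j)$ with
$m_j=Y_j+N-j$. Writing $N-j+l=\alpha k+\beta$ with $0\le\beta<k$, we find
$m_j+l+1=\alpha(k+1)+\beta+1$, which is not divisible by $k+1$. Hence
\[
\sum_{r=0}^kt^{r(l+1)}(t^rc)^{m_j}=0\qquad\text{for all }j .
\]
So the determinant has dependent rows when $k+1$ variables form a wheel. Taking
the other variables generic, we see that all $(k+1)$-coefficients of $s_Y$ lie
in $\mathfrak p$. Those of the product $S$ therefore lie in $\mathfrak p^k$.
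\end{proof}

\begin{proposition}\label{prop-unique}
A homogeneous symmetric polynomial of degree $\binom N2$ in $N$ variables that
satisfies {\rm(L1)} and {\rm(L2)} is a scalar multiple of $S$.
\end{proposition}
\begin{proof}
Such polynomials form a vector space containing $S$. It suffices to show that
every nonzero member $F$ has leading exponent $\lambda=\delta_N$, since we may
then subtract a multiple of $S$. For an interval $I$ of indices, let $G_I$ be
the coefficient of $\prod_{j\notin I}z_j^{\lambda_j}$ in $F$. Its leading
monomial is $\prod_{j\in I}z_j^{\lambda_j}$. Put $b_j=\lambda_j-(N-j)$.

Take $I=\{j,\ldots,j+k\}$. The leading term of $G_I$ is that of one of the
monomials $E_1^{d_1}\cdots E_{k+1}^{d_{k+1}}$ in its expansion, since these
have distinct leading terms. By (L2),
$\lambda_j-\lambda_{j+k}=d_1+\cdots+d_k\ge k$. Hence
\begin{equation}\label{b1}
b_j\ge b_{j+k},\qquad 1\le j\le N-k .
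\end{equation}
Next let $I$ consist of the last $k$ indices. By (L1),
\begin{equation}\label{b2}
b_{N-k+1}+\cdots+b_N\ge0 .
\end{equation}
If equality holds here, then $G_I$ is a multiple of $E_1\cdots E_{k-1}$, and so
$b_{N-k+1}=\cdots=b_N=0$.

By \eqref{b1} and \eqref{b2}, the sums of the $b_j$ over the $n$ blocks are
weakly decreasing and non-negative. Their total is zero because
$\deg F=\binom N2$. So equality holds in \eqref{b1} and \eqref{b2}, and all
$b_j$ vanish.
\end{proof}

\noindent
{\bf Remark:} For $k=3$, consider $S'=z_1\cdots z_N\,(s_{Y^n_{3,0}})^3$. It has
the same total degree as $S$ and partial degree $N-2$. When three variables are
set to $z,tz,t^2z$, it obeys the same recursion in $n$ as $S$
does~\cite[Section~5]{SU}. For $n=1$ this says that $E_1E_2$ and $E_3$ agree at
$(z,tz,t^2z)$. So the recursion and the degrees do not distinguish $S$ from
$(1-u)S+uS'$ with $u\neq1$. The polynomial $S'$ also satisfies (L2). It is (L1)
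that excludes it.

\section{Conclusion}\label{sec-conclusion}
We have derived the sum rule of~\cite{SU} for all $k\geq2$ and $n\geq1$,
including the fact that the constant is nonzero. The state space entered only
through a cyclic vector and a projector of rank one. The rest is a statement
about polynomials: a symmetric polynomial obtained from $\Delta_N$ by the
affine Hecke algebra at the RS point is a multiple of $S$.

Lemma~\ref{lem-local} holds for every value of $t$, and it may be useful for
other solutions of the $q$-KZ equation with a factorized entry. The question
raised in~\cite{SU}, of what the homogeneous limit of $S$ counts for $k\ge3$,
is not addressed by this method.

\end{document}
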